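\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rf}[1]{\textbf{\ref{#1}}}

\begin{document}

\title[Pairing of the zeros of the derivatives of $Z(t)$]{On the pairing of the zeros of the derivatives of Hardy's function $Z(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Hall observed that the zeros of $Z^{(k)}(t)$ and $Z^{(\ell)}(t)$ appear to pair up when $\ell-k$ is even. We determine the law of this phenomenon for large $k$, uniformly in $\ell>k$. The displacement between the two sets of zeros, in mean spacings, is distributed modulo one as a Gaussian of variance $\frac{1}{2\pi^2}\log\frac{(k+\ell)^2}{4k\ell}$, so pairing occurs precisely when $\ell/k\to1$. We obtain an asymptotic formula for the frequency of each sign of $Z^{(k)}(t)Z^{(\ell)}(t)$. We also show that the lower limit of the normalised distances is below any given $\varepsilon>0$ for all but finitely many pairs $(k,\ell)$ of equal parity. All the results are unconditional.
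\end{abstract}

\allowdisplaybreaks
\maketitle

\section{Introduction}

Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$. Hardy's function
\[
Z(t)=\chi(\tfrac12+it)^{-1/2}\zeta(\tfrac12+it)=e^{i\theta(t)}\zeta(\tfrac12+it)
\]
is then real for real $t$. List the positive zeros of $Z^{(k)}(t)$, with multiplicity, as $t_1^{(k)}\leq t_2^{(k)}\leq\ldots$, and put
\[
\delta_\ell(t):=\frac{\log t}{2\pi}\inf_n|t-t_n^{(\ell)}|,\qquad
\mu^{(k,\ell)}:=\liminf_{n\to\infty}\delta_\ell(t_n^{(k)}).
\]

Bui and Hall [\rf{BH1}, \rf{BH2}] found numerically that $\delta_\ell(t_n^{(k)})$ tends to be very small when $\ell-k$ is even. They suggested that this may be so for almost all $n$, and asked about the size of $\mu^{(k,\ell)}$. On the Riemann Hypothesis (RH) they obtained the upper bounds $0.2$, $0.22$ and $0.23$ for $\mu^{(0,2)}$, $\mu^{(0,4)}$ and $\mu^{(0,6)}$ [\rf{BH2}; Theorem 3]. Their argument gives $T^{1-o(1)}$ such distances up to height $T$, and it requires one of the two orders to be zero.

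Our first result gives the whole distribution of the distances for high derivatives. Let
\[
D_{k,\ell}(x;T):=\frac{2\pi}{T\log T}\,\#\big\{n:t_n^{(k)}\in[T,2T],\ \delta_\ell(t_n^{(k)})\leq x\big\}.
\]
For $1\leq k<\ell$ we set
\[
q:=\frac{4k\ell}{(k+\ell)^2},\qquad \sigma^2:=\frac{1}{2\pi^2}\log\frac1q,\qquad \kappa:=\min\Big(1,\frac{\ell-k}{k}\Big),
\]
and $\|x\|$ denotes the distance from $x$ to the nearest integer. No unproved hypothesis is used in this paper.

\begin{theorem}\label{law}
Let $1\leq k<\ell$ with $\ell-k$ even, and let $T\geq T_0(k,\ell)$. For all $x\geq0$ we have
\[
D_{k,\ell}(x;T)=\frac{1}{\sqrt{2\pi}}\int_{\|\sigma u\|\leq x}e^{-u^2/2}\,du+O(k^{-1/2}),
\]
with an absolute implied constant.
\end{theorem}

We have $\sigma\to0$ exactly when $\ell/k\to1$, and $\sigma\to\infty$ when $\ell/k\to\infty$. The following is therefore immediate.

\begin{corollary}
Fix $0<x<1/2$. Let $T\to\infty$ and then $k\to\infty$, with $\ell>k$ and $\ell-k$ even. The upper and lower limits of $D_{k,\ell}(x;T)$ tend to $1$ if and only if $\ell/k\to1$. If $\ell/k\to\infty$ they tend to $2x$, the value for the uniform distribution.
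\end{corollary}

For instance, $\sqrt2\pi k\,\delta_{k+2}(t_n^{(k)})$ is asymptotically distributed as the modulus of a standard Gaussian. The suggestion of Bui and Hall is thus correct in the limit $k\to\infty$, $\ell\sim k$. For no fixed pair with $k$ large do the distances tend to zero for almost all $n$.

A closely related question concerns the set
\[
\mathcal A_{k,\ell}(T):=\big\{t\in[T,2T]:(-1)^{(\ell-k)/2}Z^{(k)}(t)Z^{(\ell)}(t)>0\big\}.
\]
The graphs in [\rf{BH1}] indicate that it fills most of $[T,2T]$, and Theorem 2 of that paper shows that its measure is $\gg_{k,\ell}T$. We obtain an asymptotic formula.

\begin{theorem}\label{sign}
Under the hypotheses of Theorem \ref{law} we have
\[
\frac{\operatorname{meas}\mathcal A_{k,\ell}(T)}{T}=\frac12+\frac{4}{\pi^2}\sum_{\substack{m\geq1\\ m\ \mathrm{odd}}}\frac{q^{m^2/4}}{m^2}+O(\kappa k^{-1/2}),
\]
with an absolute implied constant.
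\end{theorem}

The predicted sign is therefore in the majority whenever $\ell\leq ck^3$, for an absolute $c>0$. Also, $Z^{(k)}(t)Z^{(k+2)}(t)$ is positive for a proportion $\pi^{-3/2}k^{-1}+O(k^{-3/2})$ of the values of $t$.

We turn to $\mu^{(k,\ell)}$. The smallest distances are much smaller than the typical ones, and parity ceases to matter once $\ell-k$ exceeds a multiple of $\sqrt k$.

\begin{theorem}\label{rate}
There are absolute constants $C_1,C_2,k_0$ such that the following hold for $k_0\leq k<\ell$.
\begin{enumerate}
\item[(i)] If $\ell-k$ is even, then $\liminf_{T\to\infty}D_{k,\ell}(C_2\kappa/k;T)>0$.
\item[(ii)] If $\ell-k\geq C_1\sqrt k$, then $\liminf_{T\to\infty}D_{k,\ell}(C_2/k;T)>0$.
\end{enumerate}
In particular $\mu^{(k,k+2)}\ll k^{-2}$.
\end{theorem}

In the last theorem $k$ is unrestricted, so the zeros of $Z(t)$ itself are included.

\begin{theorem}\label{finite}
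Let $\varepsilon>0$. Among the pairs $0\leq k<\ell$ for which $\ell-k$ is even or $\ell-k\geq C_1\sqrt k$, all but finitely many satisfy
\[
\limsup_{T\to\infty}D_{k,\ell}(\varepsilon;T)>0,
\]
and hence $\mu^{(k,\ell)}\leq\varepsilon$. In particular $\mu^{(0,\ell)}\to0$ as $\ell\to\infty$.
\end{theorem}

These results are asymptotic in the order of differentiation. They give no numerical bound for a specified small pair such as $(0,2)$, and our proof does not bound the exceptional pairs in Theorem \ref{finite}. We expect that $\mu^{(k,\ell)}=0$ for every pair, but we have not proved this for any.

The proofs use no moments of $Z(t)$. We show that the phase of $Z^{(k)}(t)$ is governed by $\zeta(s)$ near $s=\frac12+\frac{2k}{\log T}+it$, outside a set of $t$ whose density is exponentially small in $k$. Much is already known about the regularising effect of differentiation. Conrey [\rf{C}] proved that the proportion of zeros of $\xi^{(k)}(s)$ on the critical line tends to $1$. The approach to equal spacing was studied by Farmer and Rhoades [\rf{FR}], by Ki [\rf{K}] for $\Xi$ at bounded height, and in [\rf{FY}, \rf{PS}] for random functions. As in the work of Pemantle and Subramanian [\rf{PS}], we apply the saddle point method to Cauchy's integral.

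The Gaussian behaviour of $\zeta(s)$ near the critical line goes back to Selberg [\rf{S2}]. The results nearest to what we need are those of Bourgade [\rf{B}] on $\log\zeta$ at neighbouring points and of Lester [\rf{L}] on $\zeta'/\zeta$. Our truncation of exponential series at several scales is modelled on Harper [\rf{H}] and on Radziwi{\l\l} and Soundararajan [\rf{RS}].

\section{Reduction to sums over primes}

\subsection{Notation}

Let $L=\log T$, and write $\PP$ and $\E$ for normalised Lebesgue measure and mean value over $t\in[T,2T]$. The orders of the derivatives are fixed, $T$ is large in terms of them, and $o(1)$ refers to $T\to\infty$. Implied constants are absolute unless indicated otherwise. So are the positive constants $c$ and $C$, which may change from line to line.

The function $f(s)=\chi(s)^{-1/2}\zeta(s)$ is holomorphic for $\Im s>0$, and $f(1-\overline s)=\overline{f(s)}$. We first record the standard bound
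\begin{equation}\label{count}
\#\{n:t_n^{(k)}\in[T,2T]\}\leq\big(1+o(1)\big)\frac{TL}{2\pi}
\end{equation}
(compare [\rf{MT}]). To see this, note that $(2/L)^k\chi(s)^{1/2}f^{(k)}(s)$ has polynomial growth in vertical strips, and equals $\zeta(s)+O_k(1/L)$ when $\Re s=3$ and $\Im s\asymp T$. Apply the argument principle to $f^{(k)}$ in the strip $-2\leq\Re s\leq3$, using the symmetry for the left half and Jensen's formula on the horizontal sides. This gives $(\theta(2T)-\theta(T))/\pi+O_k(L)$ zeros between heights $T$ and $2T$.

By \eqref{count}, Theorems \ref{law} and \ref{sign} are trivial for bounded $k$. Until Section 5 we assume that $k$ exceeds a large absolute constant.

Put $t[y]=t+2y/L$, so that an increase of $\pi$ in $y$ is one mean spacing, and let
\[
\Phi_t(w)=f\Big(\frac12+it+\frac{2w}{L}\Big),\qquad U_t(w)=\frac{\Phi_t'(w)}{\Phi_t(w)}-1.
\]
Then $\Phi_t(-\overline w)=\overline{\Phi_t(w)}$ and $\Phi_{t[y]}(w)=\Phi_t(w+iy)$. For bounded $w$, Stirling's formula gives
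\begin{equation}\label{Uzeta}
U_t(w)=\frac2L\frac{\zeta'}{\zeta}\Big(\frac12+it+\frac{2w}{L}\Big)+o(1).
\end{equation}
Let $\omega(u)=\max\{0,\min(1,2-10u)\}$ and $u_p=(\log p)/L$. We shall approximate $U_t$ by
\[
P_t(w)=-2\sum_p\frac{\omega(u_p)u_pe^{-2wu_p}}{p^{1/2+it}}
\]
on the rectangle
\[
\mathcal R_k=\{w:k/4\leq\Re w\leq2k,\ |\Im w|\leq3k\}.
\]

Write the non-trivial zeros of $\zeta(s)$ as $\rho=\frac12+it+2w_\rho/L$. We call $t$ \emph{$k$-regular} if
\begin{enumerate}
\item[(a)] no zero has both $\Re w_\rho\geq k/16$ and $|\Im w_\rho|\leq4k+\Re w_\rho$;
\item[(b)] $|U_t(w)-P_t(w)|\leq k^{-2}$ on $\mathcal R_k$.
\end{enumerate}
For such $t$ we set
\[
M_k=M_k(t)=2+k\max_{w\in\mathcal R_k}|P_t(w)|,
\]
and otherwise we set $M_k=\infty$. Both $|U_t|$ and $|P_t|$ are at most $M_k/k$ on $\mathcal R_k$.

\subsection{The phase of one derivative}

Let $\Gamma_k$ be the semicircle $w=ke^{i\phi}$, $-\pi/2\leq\phi\leq\pi/2$, and define
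\[
J_k(t)=\frac{k!}{2\pi i}\int_{\Gamma_k}\Phi_t(w)\frac{dw}{w^{k+1}}.
\]
Cauchy's formula and the symmetry of $\Phi_t$ give $\Phi_t^{(k)}(0)=J_k(t)+(-1)^k\overline{J_k(t)}$. Hence we have the exact formula
\begin{equation}\label{exact}
Z^{(k)}(t)=2(L/2)^k\Re\big(i^kJ_k(t)\big).
\end{equation}

\begin{proposition}\label{saddle}
There is an absolute $c_1>0$ with the following property. If $M=M_k(t)\leq c_1\sqrt k$ and $|y|\leq k$, then $J_k(t[y])\neq0$, and
\begin{align}
\frac{J_{k+1}(t[y])}{J_k(t[y])}&=1+P_t(k+iy)+O(M^2/k^2),\label{ratio}\\
\frac{d}{dy}\arg J_k(t[y])&=1+\Re P_t(k+iy)+O(M^2/k^2).\label{speed}
\end{align}
\end{proposition}

\begin{proof}
We first control $\Phi_t$ near the critical line by showing that
\begin{equation}\label{mono}
|\Phi_t(x+iv)|\leq2|\Phi_t(k/4+iv)|\qquad(|x|\leq k/4,\ |v|\leq3k).
\end{equation}
By Stirling's formula, $f/\xi$ has bounded logarithmic derivative in this region. It is therefore enough to compare the factors in the Hadamard product of $\xi$. A zero on the critical line gives a factor which increases with $|x|$. The other zeros come in pairs $w_\rho=\pm a+i(v+d)$ with $a>0$, and the squared modulus of the factor from such a pair is proportional to
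\[
x^4+2x^2(d^2-a^2)+(d^2+a^2)^2.
\]
This is convex in $x^2$, so it is largest at $|x|=k/4$ provided that $2(a^2-d^2)\leq k^2/16$. By (a), either $a<k/16$ or $|d|>a$, and \eqref{mono} follows.

Now write $\Phi$, $U$ and $J_k$ for the objects attached to $t[y]$. In the rectangle $k/4\leq\Re w\leq2k$, $|\Im w|\leq2k$ we have
\[
\Phi(w)=Ae^{w+g(w)},\qquad A=e^{-k}\Phi(k)\neq0,\qquad g(w)=\int_k^wU(z)\,dz,
\]
with $|g(w)|\leq M|w-k|/k\leq3M$. Together with \eqref{mono} and Cauchy's inequality, this gives
\begin{equation}\label{minor}
\Phi(w),\ \Phi'(w)\ll|A|e^{0.96k+3M}\qquad(|w|\leq k+1,\ 0\leq\Re w\leq0.95k).
\end{equation}
Let $\widetilde J_k$ be defined like $J_k$, with $\Phi'$ in place of $\Phi$. Since $k!k^{-k}\ll\sqrt k\,e^{-k}$, the part of $\Gamma_k$ with $|\phi|>1/3$ contributes $O(|A|e^{-ck})$ to each of $J_k$ and $\widetilde J_k$.

For $|w-k|\leq k/3$ we have $U'\ll M/k^2$ and $U''\ll M/k^3$. So on the arc $|\phi|\leq1/3$,
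\begin{align*}
e^{g(w)}&=1+U(k)(w-k)+O\big(M^2\phi^2e^{M|\phi|}\big),\\
e^{g(w)}\big(U(w)-U(k)\big)&=U'(k)(w-k)+O\big(k^{-1}M^2\phi^2e^{M|\phi|}\big).
\end{align*}
The integrals of the main terms may be extended to the full circle with an exponentially small error, and
\[
\frac{k!}{2\pi i}\oint e^w\frac{dw}{w^{k+1}}=1,\qquad \frac{k!}{2\pi i}\oint e^w(w-k)\frac{dw}{w^{k+1}}=0.
\]
For the error terms we use
\[
\frac{k!}{k^k}\int_{-1/3}^{1/3}\phi^2e^{k\cos\phi+M|\phi|}\,d\phi\ll\sqrt k\int_{-\infty}^\infty\phi^2e^{M|\phi|-k\phi^2/3}\,d\phi\ll\frac1k.
\]
It follows that
\[
J_k=A\big(1+O(M^2/k)\big),\qquad \widetilde J_k-\big(1+U(k)\big)J_k\ll|A|M^2/k^2.
\]
If $c_1$ is small, then $|J_k|\geq|A|/2$, and by (b) we have
\[
\widetilde J_k/J_k=1+P_t(k+iy)+O(M^2/k^2).
\]

Since $\frac{d}{dy}J_k(t[y])=i\widetilde J_k$, we obtain \eqref{speed}. Finally, integrate $\widetilde J_k$ by parts and move the path to $\Gamma_{k+1}$. The boundary terms and the two connecting segments lie on the imaginary axis, where \eqref{minor} applies. Thus $\widetilde J_k=J_{k+1}+O(|A|e^{-ck})$, which gives \eqref{ratio}.
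\end{proof}

\subsection{The difference of two phases}

For $\ell>k$ put
\begin{equation}\label{X}
X(t)=X_{k,\ell}(t)=\Im\int_k^\ell P_t(w)\,dw=\Im\sum_p\frac{b_{k,\ell}(u_p)}{p^{1/2+it}},
\end{equation}
where $b_{k,\ell}(u)=\omega(u)(e^{-2\ell u}-e^{-2ku})$. Note that
\begin{equation}\label{bbound}
|b_{k,\ell}(u)|\leq e^{-2ku}-e^{-2\ell u}\leq\kappa e^{-ku}\qquad(u\geq0).
\end{equation}

\begin{proposition}\label{phase}
Suppose that $M_j(t)\leq c_1\sqrt j$ for $k\leq j\leq\ell$, and let $\lambda=\max(M_k/k,M_\ell/\ell)$. For $j\in\{k,\ell\}$ and $|y|\leq k$ there are continuous determinations $\varphi_j(y)$ of $\arg J_j(t[y])$ such that $\varphi_j'=1+O(\lambda)$, and such that $\Delta=\varphi_\ell-\varphi_k$ satisfies
\begin{equation}\label{Delta}
\Delta(y)=X(t[y])+O\Big(\sum_{k\leq j\leq\ell}\frac{M_j^2}{j^2}\Big),\qquad \Delta'(y)\ll\kappa\lambda+\lambda^2.
\end{equation}
If $Z^{(k)}(t[y])=0$ and $|y|\leq k-4$, then
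\begin{equation}\label{dist}
\delta_\ell(t[y])=\Big\|\frac{\Delta(y)}{\pi}+\frac{\ell-k}{2}\Big\|\big(1+O(\lambda)\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ratio} and Cauchy's inequality for $P_t'$, the principal argument of $J_{j+1}(t[y])/J_j(t[y])$ is
\[
\Im\int_j^{j+1}P_t(w+iy)\,dw+O(M_j^2/j^2).
\]
Choose $\varphi_\ell$ so that $\Delta$ is the sum of these arguments over $k\leq j<\ell$. This proves the first estimate in \eqref{Delta}.

From \eqref{speed} we have $\varphi_j'=1+O(\lambda)$ and
\[
\Delta'(y)=\Re\big(P_t(\ell+iy)-P_t(k+iy)\big)+O(\lambda^2).
\]
The difference on the right is $O(\kappa\lambda)$. This is trivial if $\ell>3k/2$, and otherwise it follows from Cauchy's inequality in $\mathcal R_k$.

By \eqref{exact}, $Z^{(j)}(t[y])$ is a positive multiple of $\cos(\varphi_j(y)+j\pi/2)$. At a zero of $Z^{(k)}$, the distance from $\varphi_\ell(y)+\ell\pi/2$ to $\pi/2+\pi\mathbb Z$ is thus $\pi\|\Delta(y)/\pi+(\ell-k)/2\|$. As $\varphi_\ell'=1+O(\lambda)$, we get \eqref{dist}.
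\end{proof}

\section{Proof of Theorem \ref{law} and Theorem \ref{sign}}

\subsection{The mean value results}

We need two unconditional results of Selberg. The first is the density estimate [\rf{T}; Theorem 9.19(C)]
\begin{equation}\label{density}
N(\alpha,T)\ll T^{1-(\alpha-1/2)/4}\log T\qquad(\tfrac12\leq\alpha\leq1),
\end{equation}
where $N(\alpha,T)$ counts the zeros with $\Re\rho>\alpha$ and $0<\Im\rho\leq T$. The second is the identity [\rf{T}; Theorem 14.20], whose proof does not use RH. With $x=T^{1/10}$ it reads
\begin{align}\label{explicit}
\frac{\zeta'}{\zeta}(s)={}&-\sum_n\frac{\Lambda(n)}{n^s}\,\omega\Big(\frac{\log n}{L}\Big)+\frac{1}{\log x}\sum_\rho\frac{x^{\rho-s}-x^{2(\rho-s)}}{(s-\rho)^2}\\
&+\frac{x^{2(1-s)}-x^{1-s}}{(1-s)^2\log x}+\frac1{\log x}\sum_{n\geq1}\frac{x^{-2n-s}-x^{-2(2n+s)}}{(2n+s)^2}.\nonumber
\end{align}

\begin{proposition}\label{tail}
For $V\geq1$ we have $\PP(M_k>V)\ll\exp(-c\min(V^2,k))$.
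\end{proposition}

\begin{proof}
Write $\rho=\beta+i\gamma$ and $a_\rho=\Re w_\rho=(\beta-\frac12)L/2$. By \eqref{density},
\begin{equation}\label{density2}
\#\{\rho:|\gamma|\leq3T,\ |a_\rho|\geq a\}\ll TLe^{-a/2}\qquad(a\geq0).
\end{equation}
If (a) fails, then $|t-\gamma|\ll a_\rho/L$ for some zero with $a_\rho\geq k/16$. By \eqref{density2} this has probability $O(e^{-ck})$.

If (a) holds, then $|w-w_\rho|\gg k+|\Im w_\rho|$ for all $\rho$ and all $w\in\mathcal R_k$. Uniformly on $\mathcal R_k$, the sum over $\rho$ in \eqref{explicit} then contributes
\[
\ll e^{-k/20}\sum_\rho\frac{e^{2|a_\rho|/5}}{k^2+L^2(t-\gamma)^2}
\]
to \eqref{Uzeta}. The mean value of this expression is $O(e^{-k/20})$ by \eqref{density2}, the zeros with $|\gamma|>3T$ giving $o(1)$. The second line of \eqref{explicit} is $o(1)$.

Let $\mathcal C$ be the boundary of the rectangle $k/8\leq\Re w\leq3k$, $|\Im w|\leq4k$. By Cauchy's formula, the maximum modulus of an entire function on $\mathcal R_k$ is at most a constant times its average modulus on $\mathcal C$. The proper prime powers in \eqref{explicit} contribute a term to \eqref{Uzeta} whose mean square is $O(L^{-2})$ at each point of $\mathcal C$. Its maximum on $\mathcal R_k$ therefore has mean $o(1)$. Markov's inequality now shows that $t$ is $k$-regular with probability $1-O(e^{-ck})$.

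It remains to bound $P_t$, and we may suppose that $C\leq V\leq\sqrt k$ with $C$ large. For $1\leq j\leq\lceil k/5\rceil$ let $Q_j(w)$ be the part of $kP_t(w)$ with $j-1<ku_p\leq j$. For $w\in\mathcal C$ the squared moduli of its coefficients have sum $O(e^{-j/3})$. If $r$ is a positive integer with $jr\leq k$, then $Q_j^r$ has length at most $T$. The mean value theorem for Dirichlet polynomials and H\"older's inequality on $\mathcal C$ give
\[
\E\max_{\mathcal R_k}|Q_j|^{2r}\leq(Cre^{-j/3})^r.
\]
Taking $r=\lceil cV^2/j\rceil$ with $c$ small, we find that
\[
\PP\Big(\max_{\mathcal R_k}|Q_j|>\frac{V}{25}e^{-j/12}\Big)\leq e^{-jr/6}\leq e^{-(cV^2+j)/12}.
\]
These thresholds add up to less than $V/2$, so summing over $j$ completes the proof.
\end{proof}

The next estimate has an error which is exponentially small in $k$, however large the variance is.

\begin{proposition}\label{gauss}
There is an absolute $c_0>0$ with the following property. Let $b:[0,\infty)\to\mathbb C$ be Lipschitz, with $b(0)=0$, $b(u)=0$ for $u\geq1/5$, and $|b(u)|\leq c_0\sqrt k\,e^{-ku}$. Put
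\[
Y(t)=\Im\sum_p\frac{b(u_p)}{p^{1/2+it}},\qquad v=\frac12\int_0^\infty|b(u)|^2\frac{du}{u}.
\]
If $T$ is large in terms of $k$ and the Lipschitz constant of $b$, then
\[
\E e^{iY}=e^{-v/2}+O(e^{-ck}).
\]
\end{proposition}

\begin{proof}
Let $B=c_0\sqrt k$ and $K=\lceil k/5\rceil$. For an interval $I$, let $Y_I$ and $v_I$ be the parts of $Y$ and $v$ with $u\in I$. We use the partition formed by
\[
I_j=\Big(\frac{j-1}{k},\frac jk\Big]\quad(2\leq j\leq K),\qquad I_h'=\Big(\frac{2^{-h}}{k},\frac{2^{1-h}}{k}\Big]\quad(1\leq h<H),
\]
and $I_H'=(0,2^{1-H}/k]$. Here $H$ is so large that $v_{I_H'}\leq B^2$. Then $v_{I_j}\leq B^2e^{2-2j}$ and $v_{I_h'}\leq B^2$ for all $j$ and $h$.

Define the height of a monomial $\prod_IY_I^{r_I}$ to be $\sum_Ir_I\sup I$. We claim that if the height is at most $0.9$, then the mean of the monomial changes by $o(1)$ when the $Y_I$ are replaced by independent centred Gaussians of variances $v_I$. Indeed, the monomial is a combination, with coefficients bounded independently of $T$, of the terms $(mn)^{-1/2}(m/n)^{it}$ with $mn\leq T^{0.9}$. Each term with $m\neq n$ has mean $O(1/T)$, so together these give $o(1)$. The terms with $m=n$ give the moment in which the $p^{-it}$ are independent and uniform on the unit circle. In that model the variance of $Y_I$ tends to $v_I$ by Mertens' theorem. The higher cumulants tend to zero, because $b(u_p)p^{-1/2}\to0$ uniformly in $p$. This proves the claim.

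Next we approximate $e^{iY}$ by a polynomial of small height. For $r=(r_2,\ldots,r_K)$ write
\[
|r|=\sum_jjr_j,\qquad A_r=\prod_j\frac{(iY_{I_j})^{r_j}}{r_j!}.
\]
For any $D\geq0$ we have
\begin{equation}\label{brun}
\Big|\prod_je^{iY_{I_j}}-\sum_{|r|\leq D}A_r\Big|\leq\sum_{D<|r|\leq D+K}|A_r|.
\end{equation}
This follows by induction on the number of factors. Expand the first factor, of index $j$, up to degree $\lfloor D/j\rfloor$. The error is at most the modulus of the next term, and the other factors have modulus $1$. In the term of degree $r_j$, apply the inductive hypothesis to the other factors, with $D-jr_j$ in place of $D$.

Take $D=k/20$ and set
\[
E_0=\sum_{|r|\leq D}A_r,\qquad R_0=\frac12\sum_{D<|r|\leq D+K}\Big(\nu_r+\frac{|A_r|^2}{\nu_r}\Big),\qquad \nu_r=\prod_j\frac{(\sqrt2Be^{1-j})^{r_j}}{\sqrt{r_j!}}.
\]
The polynomial $R_0$ majorises the right side of \eqref{brun}. In the Gaussian model $|A_r|^2$ has mean at most $\nu_r^2$. Also $\sum_{n\geq0}a^n/\sqrt{n!}\leq e^{C(a+a^2)}$ for $a\geq0$. So if $c_0$ is small, the Gaussian mean of $R_0$ is at most
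\[
\sum_re^{(|r|-D)/2}\nu_r\leq\exp\big(-D/2+C(B+B^2)\big)\ll e^{-ck}.
\]

For $1\leq h\leq H$ let $m_h=2\lceil k(3/2)^h/400\rceil$ and
\[
E_h=\sum_{0\leq n<m_h}\frac{(iY_{I_h'})^n}{n!},\qquad R_h=\frac{Y_{I_h'}^{m_h}}{m_h!}.
\]
Then $|e^{iY_{I_h'}}-E_h|\leq R_h$. For small $c_0$, the Gaussian mean of $R_h$ is at most $(eB^2/m_h)^{m_h/2}\leq e^{-m_h}$. For all real values of the variables we now have
\[
\Big|e^{iY}-\prod_{h=0}^HE_h\Big|\leq\prod_{h=0}^H(1+R_h)-1.
\]
Every monomial in either product has height at most
\[
\frac{2(D+K)}{k}+\sum_{h\geq1}\frac{2^{1-h}m_h}{k}\leq0.53+\frac6k<0.9.
\]
By independence, the Gaussian mean of the right side is $O(e^{-ck})$. We apply the inequality both on $[T,2T]$ and in the Gaussian model, and the result follows from the claim.
\end{proof}

By Frullani's integral and \eqref{bbound},
\[
\int_0^\infty|b_{k,\ell}(u)|^2\frac{du}{u}=\log\frac1q+O(\kappa^2e^{-k/5}).
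\]
Proposition \ref{gauss} therefore gives
\begin{equation}\label{char}
\E e^{i\tau X}=q^{\tau^2/4}+O(e^{-ck})\qquad(\tau\in\mathbb R,\ |\tau|\leq c_0\sqrt k/\kappa).
\end{equation}

\subsection{The distances}

Let $\ell-k$ be even. Call $t$ \emph{typical} for the range $[k,\ell]$ if $M_j(t)\leq\log j$ for every integer $j$ in that range. By Proposition \ref{tail} this fails with probability $O(k^{-10})$, uniformly in $\ell$. Put $\eta=\kappa(\log k)^2/k$. For typical $t$ and $|y|\leq k$, Proposition \ref{phase} and the bound $\kappa\geq1/k$ give
\begin{equation}\label{typical}
\varphi_k',\varphi_\ell'=1+O\Big(\frac{\log k}{k}\Big),\qquad \Delta(y)=X(t[y])+O(\eta),\qquad\Delta'(y)\ll\eta.
\end{equation}
We also have
\begin{equation}\label{size}
\min(1,|\Delta(y)|)\ll\kappa\log k.
\end{equation}
This is trivial if $\ell>2k$, and otherwise it follows from the integral in \eqref{X}.

Given a typical $t$, let $t^*$ be the first zero of $Z^{(k)}$ in $[t,\infty)$. From \eqref{exact}, \eqref{dist}, \eqref{typical} and \eqref{size} we get
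\[
t^*-t\leq\frac{2\pi}{L}\Big(1+O\Big(\frac{\log k}{k}\Big)\Big),\qquad \delta_\ell(t^*)=\|X(t)/\pi\|+O(\eta).
\]
The first estimate bounds the measure of the set of $t$ leading to any one zero. Hence
\[
D_{k,\ell}(x;T)\geq\PP\big(\|X/\pi\|\leq x-C\eta\big)-O\Big(\frac{\log k}{k}\Big).
\]
The same argument gives a lower bound for the number of zeros with $\delta_\ell>x$. Subtracting it from \eqref{count}, we obtain
\[
D_{k,\ell}(x;T)\leq\PP\big(\|X/\pi\|\leq x+C\eta\big)+O\Big(\frac{\log k}{k}\Big).
\]

Let $\nu$ be the law modulo one of a centred Gaussian of variance $\sigma^2$. Its $m$-th Fourier coefficient is $q^{m^2}$. Its density is $O(1/\kappa)$, since $\sigma\gg\kappa$. Take $H=\lfloor c_0\sqrt k/(2\kappa)\rfloor$, so that $H\ll k^{3/2}$. The indicator function of any arc $I\subset\mathbb R/\mathbb Z$ lies between two trigonometric polynomials of degree at most $H$, with bounded coefficients, whose difference has integral $2/(H+1)$ [\rf{M}; Chapter 1]. Thus \eqref{char} gives
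\[
\PP(X/\pi\in I\bmod1)-\nu(I)\ll\frac{1}{\kappa H}+He^{-ck}\ll k^{-1/2}.
\]
Moving the endpoints of $I$ by $O(\eta)$ changes $\nu(I)$ by $O(\eta/\kappa)=O(k^{-1/2})$. This proves Theorem \ref{law}.

\subsection{The signs}

Let $t$ be typical and put $\psi(y)=\varphi_k(y)+k\pi/2$. By \eqref{exact}, the sign of $(-1)^{(\ell-k)/2}Z^{(k)}Z^{(\ell)}$ at $t[y]$ is that of $\cos\psi\cos(\psi+\Delta)$. For constant $\Delta$, this product is negative on a proportion $2\|\Delta/2\pi\|$ of any $\psi$-interval of length $\pi$.

Divide $0\leq y\leq k$ into $O(k)$ intervals on each of which $\psi$ increases by $\pi$, and one incomplete interval. By \eqref{typical} and \eqref{size}, the negative set in a complete interval $I$ has measure $\int_I2\|\Delta(y)/2\pi\|\,dy+O(\eta)$. On the incomplete interval, both this measure and this integral are $O(\kappa\log k)$. So the proportion of $[0,k]$ on which the product is negative is
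\[
\frac1k\int_0^k2\Big\|\frac{X(t[y])}{2\pi}\Big\|\,dy+O(\eta).
\]
Averaging over $t$, we deduce that
\[
1-\frac{\operatorname{meas}\mathcal A_{k,\ell}(T)}{T}=2\,\E\Big\|\frac{X}{2\pi}\Big\|+O(\eta)=\frac12-\frac4{\pi^2}\sum_{\substack{m\geq1\\m\ \mathrm{odd}}}\frac{\E\cos mX}{m^2}+O(\eta).
\]
We use \eqref{char} for $m\leq c_0\sqrt k/\kappa$. The remaining terms contribute $O(\kappa k^{-1/2})$, and Theorem \ref{sign} follows.

\section{Proof of Theorem \ref{rate}}

We look for places where one sequence of zeros overtakes the other. For $1\leq V\leq\frac12c_1\sqrt k$, call $t$ \emph{$V$-good} if $M_k,M_\ell\leq V$ and $M_j\leq V+\log j$ for $k<j<\ell$. By Proposition \ref{tail},
\begin{equation}\label{good}
\PP(t\text{ is not $V$-good})\ll e^{-cV^2}.
\end{equation}
For $V$-good $t$ and $|y|\leq k$, Proposition \ref{phase} gives
\begin{equation}\label{good2}
\Delta(y)=X(t[y])+O\Big(\frac{\kappa(V^2+\log^2k)}{k}\Big),\qquad\Delta'(y)\ll\frac{\kappa V}{k}+\frac{V^2}{k^2}.
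\end{equation}

Say that a $V$-good $t$ is a \emph{crossing} if $\Delta(y_0)/\pi+(\ell-k)/2$ is an integer for some $y_0\in[0,k/2]$. In that case $Z^{(k)}$ has a zero $t^*=t[y]$ with $|y-y_0|\leq4$. By \eqref{dist} and \eqref{good2},
\begin{equation}\label{cross}
\delta_\ell(t^*)\ll\frac{\kappa V}{k}+\frac{V^2}{k^2}.
\end{equation}
Each $t^*$ arises from a set of $t$ of measure $O(k/L)$. So if the crossings have probability $\gg_{k,\ell}1$, then $\gg_{k,\ell}TL$ zeros in $[T,2T]$ satisfy \eqref{cross}.

Write $X^+(t)=X(t[k/2])$. For real $\alpha$ and $\beta$, the combination $\alpha X+\beta X^+$ has the form considered in Proposition \ref{gauss}, with $b(u)=b_{k,\ell}(u)(\alpha+\beta e^{-iku})$. Denote the corresponding variance by $v(\alpha,\beta)$. Since $|b_{k,\ell}(u)|\gg\kappa$ for $1/2\leq ku\leq1$, we have
\[
v(\alpha,\beta)\gg\kappa^2(\alpha^2+\beta^2).
\]
The reverse inequality holds if $\ell\leq2k$, because then $\log(1/q)\ll\kappa^2$. For every $\ell$, \eqref{bbound} shows that $v(-1,1)\ll\kappa^2$.

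\subsection{The case $\ell\leq2k$ with $\ell-k$ even}

By Proposition \ref{gauss}, the characteristic function of $(X,X^+)/\kappa$ is within $O(e^{-ck})$ of that of a centred Gaussian vector, on a disc of radius $c\sqrt k$. The covariance matrices which occur lie in a fixed compact set of positive definite matrices. By compactness and L\'evy's continuity theorem, for all large $k$ we have
\[
\PP(X<-\kappa,\ X^+>\kappa)\gg1.
\]
Take $V$ to be a large absolute constant. By \eqref{good}, at least half of this set is $V$-good. For those $t$, \eqref{good2} gives $\Delta(0)<0<\Delta(k/2)$, so $t$ is a crossing. The bound \eqref{cross} is now $O(\kappa/k)$, as required.

\subsection{The case $\ell-k\geq C_1\sqrt k$}

We may assume that $k\geq C_1^2$, so that $\kappa\geq C_1/\sqrt k$. Put $W=X^+-X$. We shall show that $|W|>4$ with a probability which exceeds that in \eqref{good}.

Let $m=\lceil B/\kappa^2\rceil$, where $B$ is a large absolute constant, and let $h(x)=\sin^{2m}(x/4)$. Then $0\leq h\leq1$, and $h(x)\leq e^{-m/3}$ for $|x|\leq4$. Also $h(x)\geq1/2$ for $|x-2\pi|\leq m^{-1/2}$. The mean of $h$ under a centred Gaussian of variance $v(-1,1)\asymp\kappa^2$ is therefore at least
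\[
cm^{-1/2}e^{-C/\kappa^2}\geq3e^{-m/3},
\]
provided that $B$ is large enough.

The function $h$ is a combination of the $e^{ijx/2}$ with $|j|\leq m$, and the moduli of its coefficients add up to $1$. Moreover
\[
m\kappa\leq\frac{2B\sqrt k}{C_1},\qquad m\leq\frac{2Bk}{C_1^2}.
\]
If $C_1$ is large in terms of $B$, Proposition \ref{gauss} applies to each $jW/2$, with an error at most $e^{-m/3}$. Hence $\E h(W)\geq2e^{-m/3}$, and so
\[
\PP(|W|>4)\geq e^{-m/3}\geq e^{-B/\kappa^2}.
\]

Choose $V=A/\kappa$, with the absolute constant $A$ so large that the probability in \eqref{good} is at most $\frac12e^{-B/\kappa^2}$. This $V$ is admissible if $C_1\geq2A/c_1$. If $t$ is $V$-good and $|W(t)|>4$, then \eqref{good2} gives $|\Delta(k/2)-\Delta(0)|>\pi$ for large $k$. Such a $t$ is a crossing, whatever the parity of $\ell-k$, and the bound \eqref{cross} is $O(1/k)$. This proves (ii). It also proves (i) for $\ell>2k$, where $\kappa=1$.

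\section{Proof of Theorem \ref{finite}}

We may suppose that $\varepsilon<1/2$. Theorem \ref{rate} covers all the pairs with $k\geq\max(k_0,C_2/\varepsilon)$. It remains to show that for each fixed $k\geq0$ only finitely many $\ell$ satisfy
\begin{equation}\label{bad}
\lim_{T\to\infty}D_{k,\ell}(\varepsilon;T)=0.
\end{equation}
The idea is that derivatives of very different orders have nearly uncorrelated phases, so the zeros of $Z^{(k)}$ cannot avoid the zeros of all of them.

By Selberg's theorem [\rf{S1}], $Z(t)$ has $\gg TL$ sign changes in $[T,2T-1]$. The number of pairs of ordinates of zeros of $\zeta(s)$ in $(0,2T]$ which differ by at most $1/L$ is $O(TL)$, unconditionally [\rf{GM}; Lemma 9]. Divide $[T,2T-1]$ into intervals of length $1/L$. By the Cauchy--Schwarz inequality, $\gg TL$ of them contain a zero of $Z$. Thus $Z$ has $\gg TL$ zeros at mutual distances at least $1/L$. Group these into consecutive blocks of $k+1$ and apply Rolle's theorem to each block. We obtain a set $\mathcal S\subset[T,2T-1]$ of $\gg_kTL$ zeros of $Z^{(k)}$, again at mutual distances at least $1/L$.

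Suppose that \eqref{bad} holds for infinitely many $\ell$. We shall take $H$ large in terms of $\varepsilon$, then $n$ large in terms of $H$ and $k$. Choose $\ell_1,\ldots,\ell_n$ satisfying \eqref{bad}, with $\ell_{a+1}\geq2\ell_a$ and with $\ell_1$ large in terms of all the other parameters. In this section, typical means typical for the range $[\ell_1,\ell_n]$. Put $\eta_1=(\log\ell_1)^2/\ell_1$ and
\[
z_a(t)=\frac{(i^{\ell_a}J_{\ell_a}(t))^2}{|J_{\ell_a}(t)|^2},\qquad F_m(t)=\frac1n\sum_{a=1}^nz_a(t)^m\qquad(1\leq m\leq H).
\]
These are defined near each typical point. There, by \eqref{exact}, $Z^{(\ell_a)}$ vanishes exactly when $z_a=-1$.

For typical $t$ and $a<b$, Proposition \ref{phase} gives
\[
z_b(t)\overline{z_a(t)}=(-1)^{\ell_b-\ell_a}\exp\big(2iX_{\ell_a,\ell_b}(t)\big)+O(\eta_1).
\]
For the pair $(\ell_a,\ell_b)$ we have $q\leq4\ell_a/\ell_b\leq2^{2+a-b}$. Expanding the square and using \eqref{char}, we get
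\begin{equation}\label{meansquare}
\frac1T\int_{t\ \mathrm{typical}}|F_m(t)|^2\,dt\ll\frac1n+H\eta_1.
\end{equation}

Let $\mathcal S'$ consist of those $t^*\in\mathcal S$ for which at least half of $[t^*,t^*+1/L)$ is typical. These intervals are disjoint, so $|\mathcal S\setminus\mathcal S'|\ll\ell_1^{-10}TL$, and therefore $|\mathcal S'|\gg_kTL$. If $t$ is a typical point of such an interval, then \eqref{speed} shows that
\[
z_a(t^*)=z_a(t)e^{iL(t^*-t)}+O(\eta_1).
\]
The exponential factor does not depend on $a$, and so $|F_m(t^*)|^2=|F_m(t)|^2+O(H\eta_1)$. We integrate over these $t$, sum over $t^*$ and use \eqref{meansquare} to obtain
\[
\frac{1}{|\mathcal S'|}\sum_{t^*\in\mathcal S'}|F_m(t^*)|^2\ll_k\frac1n+H\eta_1.
\]

By the Cauchy--Schwarz and Erd\H{o}s--Tur\'an inequalities [\rf{M}; Chapter 1], the $n|\mathcal S'|$ points $z_a(t^*)$ on the unit circle have discrepancy
\[
O\Big(\frac1H\Big)+O_k\Big(\Big(\frac1n+H\eta_1\Big)^{1/2}\log H\Big).
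\]
Our choice of $H$, $n$ and $\ell_1$ makes this at most $\varepsilon/2$. So at least $\varepsilon n|\mathcal S'|/2$ of the points lie on the arc $|\arg(-z)|\leq\pi\varepsilon$. For each of them, \eqref{speed} gives
\[
\delta_{\ell_a}(t^*)\leq\frac{\varepsilon}{2}\big(1+O(\eta_1)\big)\leq\varepsilon.
\]
Consequently
\[
\sum_{a=1}^nD_{k,\ell_a}(\varepsilon;T)\gg_k\varepsilon n
\]
for all large $T$. This contradicts \eqref{bad}, and the theorem follows.

\end{document}
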